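# The symmetric square Hankel transform as a Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakellaridis showed that the local functional equation of the symmetric square $L$-function of $\mathrm{GL}_2$ is realized, on the Kuznetsov formula, by an explicit composition of abelian Fourier transforms. We give a short proof of this theorem, including the description of the equivariant integrals, the fundamental lemma for the Hecke algebra, and the action on relative characters. Weil's formula for Gaussian integrals evaluates the composition in closed form, and the same argument then works at Archimedean and non-Archimedean places. The local transfers behind the theses of Rudnick and Venkatesh follow.

## 1. Introduction

The subject of this paper is Theorem 9.0.1 of [Sak22b], which constructs a space of non-standard test half-densities for the Kuznetsov formula of $G=\mathbb G_m\times\mathrm{SL}_2$ and a Hankel transform $\mathcal H$ on it. It is restated and proved below as Theorem 4.0.1.

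### 1.1. The Rankin–Selberg variety

I keep Sakellaridis's starting point. A Schwartz function $\Phi$ on $\bar X=F^2\times\mathrm{SL}_2$ is pushed forward by two invariants, a quadratic form $Q_g(v)$ and the trace of $g$. A Fourier transform in the trace then produces a Kuznetsov half-density $A_\Phi$. Rankin–Selberg theory attaches to it the product of the symmetric square $L$-function and an abelian $L$-function.

Much of the original proof serves to remove the abelian factor from the test functions. This uses Schwartz spaces of stacks, Paley–Wiener sections of Fréchet bundles, and an Archimedean density argument. The equivariant integrals are then determined through line bundles on a partial compactification of the Whittaker space, and the coinvariants of their stalks.

### 1.2. The functional equation

None of these tools is needed here. The middle factor of $\mathcal H$ is Weil's formula for a binary quadratic form, and as a result
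$$\mathcal HA_\Phi(a,\zeta)=\frac{|a|^{1/2}}{|\zeta|}\int_{\bar X}\hat\Phi(v,g)\,\psi\Big(\frac{aQ_g(v)+\operatorname{tr}g}{\zeta}\Big)\,dv\,dg$$
for *every* $\Phi$. To dispose of the abelian factor, it is enough to ask that this integral vanish to infinite order at $a=0$. The space of the theorem is spanned by such $A_\Phi$ and their reflected transforms. Its equivariant integrals are read off from one coordinate chart of $\mathrm{SL}_2$, and the fundamental lemma reduces to the Clebsch–Gordan formula.

The outside inputs are Tate's local theory, Weil's formula, and the results that give the statement its meaning: the basic properties of Bessel distributions, and Jacquet's functional equation, which defines the gamma factor. The last is used as in [Sak22b, §9.5].

Several ingredients have a history. Jacquet used Weil's formula to transform Kloosterman integrals in [Jac03]. The integrals $Z_\Phi$ of §3.3 are local orbital integrals of the Jacquet–Zagier trace formula [JZ87]. Defining a Schwartz space as the sum of a small space and its Fourier transform goes back to Braverman and Kazhdan [BK99]. Among later works, Deng and Wu [DW26] derive the global functional equation in level one from the Petersson and Kuznetsov formulas, and Luo and Ngô [LN24] construct Hankel transforms of stable orbital integrals. I know of no other proof of the local theorem considered here.

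### 1.3. Functorial transfer

Section 5 obtains the two transfer theorems of [Sak22b] by specializing the Mellin transform to a single character. The transfer to tori relies, as it does there, on the endoscopic theory of Labesse and Langlands. It no longer passes through the Hankel transform, germs, or residues.

### 1.4. Notation

Let $F$ be a local field of characteristic different from $2$, as the formula for $\mathcal H$ presupposes. The residual characteristic is arbitrary. Varieties are identified with their $F$-points. Fix a non-trivial additive character $\psi$ and its self-dual measure $dx$, and put $d^\times x=dx/|x|$.

I write $\mathcal S(Y)$ for Schwartz *functions*. In the Archimedean case I use their standard properties [AG08]: extension by zero from Zariski open subsets, partitions of unity, and $\mathcal S(Y\times Y')=\mathcal S(Y)\hat\otimes\mathcal S(Y')$.

For a character $\chi$ of $F^\times$, put $|\chi|=|\cdot|^{\Re\chi}$. Meromorphy refers to the lines $\chi|\cdot|^s$. In the non-Archimedean case "smooth" means locally constant, continuity of linear maps can be ignored, and each family of Schwartz functions along such a line lies in a finite-dimensional space.

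Put
$$n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad w_c=\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix},\quad b(c,y)=\begin{pmatrix}y^{-1}&0\\c&y\end{pmatrix},\quad m_a=\begin{pmatrix}a&0\\0&1\end{pmatrix}.$$
Let $N=\{n_x\}$, and let $c(g)$ be the lower left entry of $g$. The Haar measure on $\mathrm{SL}_2$ is $|c|\,dx\,dc\,dy$ in the coordinates $n_xw_cn_y$, hence $dx\,dc\,dy$ in the coordinates $n_xb(c,y)$. For $m\in\mathrm{GL}_2$, put $\phi^m(g)=\phi(m^{-1}gm)$.

## 2. Mellin transforms, and Gaussians on a 2-dimensional space

### 2.1. Review of Tate integrals

Put
$$z(\varphi,\chi)=\int_F\varphi(x)\chi(x)|x|^{-1/2}dx,\qquad \hat\varphi(y)=\int_F\varphi(x)\psi(xy)dx.$$
Applied to the first variable, $z(\cdot,\chi)$ converges on $\mathcal S(F\times Y)$ for $\Re\chi>-\frac12$. It extends to a meromorphic family of continuous maps to $\mathcal S(Y)$, with the poles of $L(\chi,\frac12)$. With $\gamma(\chi)=\gamma(\chi,\frac12,\psi)$, we have
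$$z(\hat\varphi,\chi^{-1})=\gamma(\chi)z(\varphi,\chi),\qquad \gamma(\chi)\gamma(\chi^{-1})=\chi(-1).\tag{2.1}$$
The poles of $\gamma(\chi)$ lie in $\Re\chi\ge\frac12$.

For $|\Re\chi|<\frac12$, the functional equation holds for every $\varphi\in L^1(F)$ for which both sides converge absolutely. Indeed, for $\varphi_0\in\mathcal S(F)$ we have $\int\varphi(x)\hat\varphi_0(xy)dx=\int\varphi_0(x)\hat\varphi(xy)dx$, and it suffices to integrate this against $\chi^{-1}(y)|y|^{-1/2}dy$.

### 2.2. Weil's formula

Let $V=F^2$ be the space of row vectors, with $e=(0,1)$ and $\langle v,v'\rangle=v_1v_2'-v_2v_1'$. On $V$ we use the involutive Fourier transform $\hat\varphi(v)=\int\varphi(v')\psi(\langle v',v\rangle)dv'$.

For $g\in\mathrm{SL}_2$ of trace $t$, the quadratic form $Q_g(v)=\langle vg,v\rangle$ has discriminant $D=t^2-4$. It satisfies
$$Q_g(e)=c(g),\qquad Q_{m^{-1}gm}(vm)=\det(m)\,Q_g(v).\tag{2.2}$$
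For $D\ne0$, let $\eta_t$ be the character of the quadratic algebra $F[\sqrt D]$, and let $\lambda_t=\lambda(\eta_t,\psi)$ be its Langlands constant.

**2.2.1. Lemma.** *For $\varphi\in\mathcal S(V)$ and $rD\neq0$,*
$$\int_V\hat\varphi(v)\psi(rQ_g(v))dv=\frac{\lambda_t^{-1}}{|r||D|^{1/2}}\int_V\varphi(v)\,\eta_t\Big(\frac{Q_g(v)}{rD}\Big)\psi\Big(\frac{Q_g(v)}{rD}\Big)dv.$$

*Proof.* The critical value of $v\mapsto rQ_g(v)+\langle v',v\rangle$ is $Q_g(v')/(rD)$. By [Wei64, Théorème 2], the Fourier transform of $\psi(rQ_g)$ is therefore $|r^2D|^{-1/2}\psi(Q_g/(rD))$ times the Weil index of $rQ_g$.

If $c$ is any non-zero value of $Q_g$, then $Q_g$ is equivalent to $c$ times the norm form. So the index is $\lambda_t\eta_t(rc)$ [JL70, §1]. This equals $\lambda_t^{-1}\eta_t(c/(rD))$, because $\lambda_t^2=\eta_t(-1)$ and $\eta_t(-D)=1$. ∎

## 3. The Rankin–Selberg variety

### 3.1. Push-forwards from the group

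For $\phi\in\mathcal S(\mathrm{SL}_2)$, let $P_\phi(c,t)\,dc\,dt$ be the push-forward of $\phi\,dg$ under $g\mapsto(c(g),\operatorname{tr}g)$. Put
$$K_\phi(c,u)=\int P_\phi(c,t)\psi(-tu)dt=|c|\iint\phi(n_xw_cn_y)\psi(-cu(x+y))\,dx\,dy.\tag{3.1}$$

**3.1.1. Lemma.** *The functions $K_\phi$ are exactly the functions*
$$\int\Xi(cu,c,y)\,\psi(-u(y+y^{-1}))\,dy,\qquad \Xi\in\mathcal S(F\times F\times F^\times).\tag{3.2}$$
*One can pass from $\phi$ to $\Xi$, and from $\Xi$ to $\phi$, by continuous linear maps.*

*Proof.* Let $\Omega$ be the open set of matrices $n_xb(c,y)$. Such a matrix has trace $cx+y+y^{-1}$. Hence, for $\phi\in\mathcal S(\Omega)$, formula (3.2) holds with
$$\Xi(a,c,y)=\int\phi(n_xb(c,y))\psi(-ax)dx,$$
and this partial Fourier transform is an isomorphism of Schwartz spaces.

The sets $\Omega$ and $n_1\Omega n_1^{-1}$ cover $\mathrm{SL}_2$, and conjugation by $n_1$ preserves $c$ and the trace. A partition of unity therefore reduces the general case to this one. ∎

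### 3.2. The space and its orbital integrals

Let $\bar X=V\times\mathrm{SL}_2$. For $\Phi\in\mathcal S(\bar X)$, define $P_\Phi\in L^1(F^2)$ and $K_\Phi$ in the same way, using the map $(v,g)\mapsto(Q_g(v),\operatorname{tr}g)$.

Let $U$ be the standard maximal compact subgroup of $\mathrm{SL}_2$. Normalize its measure so that $dv=|x|\,dx\,dk$ in the polar coordinates $v=xek$. Put
$$\Phi_{[x]}(g)=\int_U\Phi(xek,k^{-1}gk)\,dk,$$
a Schwartz function of $(x,g)\in F\times\mathrm{SL}_2$.

**3.2.1. Lemma.**

1. *We have $K_\Phi(c,u)=\int K_{\Phi_{[x]}}(c/x^2,u)\,d^\times x$, which is continuous for $c\ne0$.*
2. *Every $P_\phi$ equals $P_\Phi$ for some $\Phi$ that vanishes near $v=0$ and depends continuously and linearly on $\phi$.*
3. *The space of functions $P_\Phi$ is stable under dilation of $c$.*
4. *The functions $|Q_g(v)|^\alpha$, for $\alpha>-1$, and $|(\operatorname{tr}g)^2-4|^{-1/2}$ are integrable against $|\Phi|$.*

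*Proof.* The first three statements come from (2.2). For (1), use polar coordinates; convergence and continuity follow from (3.2). For (2), take $\Phi(v,g)=\rho(v)\phi(b(v)gb(v)^{-1})$, where $\rho\in C_c^\infty(F\times F^\times)$ has integral $1$, and note that $eb(v)=v$. For (3), the function $\Phi(vm,m^{-1}gm)$ has push-forward $P_\Phi(c\det m,t)$.

For (4), polar coordinates and the partition of unity reduce us to integrating $|c|^\alpha$ and $|cx+y+y^{-1}\pm2|^{-1/2}$ against a rapidly decreasing function on $\Omega$. The first is integrable. For the second, the integral over $x$ is $O(|c|^{-1/2})$, uniformly in $y$. ∎

By (2), any construction on $\Phi$ that depends only on $P_\Phi$ applies to $\phi$ as well.

### 3.3. Descent of the Fourier transform

Let $\hat\Phi$ be the Fourier transform in $v$, and put $\Phi^*(v,g)=\hat\Phi(v,-g)$. Then $\Phi^{**}=\Phi$. Define
$$Z_\Phi(\chi,t)=z(P_\Phi(\cdot,t),\chi),\qquad \Theta_\Phi(r,t)=\int P_{\hat\Phi}(c,t)\psi(rc)dc.$$
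By Lemma 3.2.1(4), $Z_\Phi(\chi,\cdot)\in L^1(F)$ for $\Re\chi>-\frac12$.

**3.3.1. Proposition.** *For almost all $t$,*
$$\Theta_\Phi(r,t)=\frac{\lambda_t^{-1}}{|r||D|^{1/2}}\int P_\Phi(c,t)\,\eta_t\Big(\frac c{rD}\Big)\psi\Big(\frac c{rD}\Big)dc.\tag{3.3}$$
*Moreover $\int|\Theta_\Phi(r,t)|dt\ll\min(1,|r|^{-1})$, and for $|\Re\chi|<\frac12$,*
$$z(\Theta_\Phi(\cdot,t),\chi)=\gamma(\chi)^{-1}Z_{\Phi^*}(\chi^{-1},-t)=\lambda_t^{-1}\chi(D)^{-1}\gamma(\chi\eta_t)\,Z_\Phi(\chi,t).\tag{3.4}$$

*Proof.* Integrating Lemma 2.2.1 over the elements of trace $t$ gives (3.3). The bound $O(1)$ is trivial, and the bound $O(|r|^{-1})$ follows from (3.3) and Lemma 3.2.1(4).

The Mellin transform in (3.4) thus converges absolutely for almost all $t$. The first equality is (2.1) for $P_{\hat\Phi}(c,t)=P_{\Phi^*}(-c,-t)$. For the second, substitute $y=1/(rD)$ in the Mellin transform of (3.3), and apply (2.1) to $\eta_tP_\Phi(\cdot,t)$ and the character $\chi\eta_t$. ∎

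## 4. The Hankel transform for the symmetric square

I identify half-densities with functions, dividing by $(d^\times\zeta)^{1/2}$ for $\mathrm{SL}_2$ and by $(d^\times a\,d^\times\zeta)^{1/2}$ for $G$. The standard Kuznetsov space $\mathcal K$ of $\mathrm{SL}_2$ consists of the functions
$$k_\phi(\zeta)=|\zeta|\iint\phi(n_xw_\zeta n_y)\psi(-x-y)\,dx\,dy=K_\phi(\zeta,\zeta^{-1}).$$
It contains $\mathcal S(F^\times)$, and its elements are Schwartz at infinity. The standard space $\mathcal D$ of $G$ consists of the functions $k_{\phi(a,\cdot)}(\zeta)$ with $\phi\in\mathcal S(F^\times\times\mathrm{SL}_2)$.

Let $\mathcal K_\chi$ be the space of sums
$$k_\phi(\zeta)+\chi^{-1}(\zeta)|\zeta|^{-1/2}C(\zeta^{-1}),\qquad \phi\in\mathcal S(\mathrm{SL}_2),\ C\in\mathcal S(F).\tag{4.1}$$
For $\chi=|\cdot|^s$ this is the space $\mathcal D^-_{L(\mathrm{Ad},\frac12+s)}$ of [Sak22a]. For a function $f(a,\zeta)$, put
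$$\tilde f(\chi)(\zeta)=\int f(a,\zeta)\chi(a)d^\times a,\qquad \delta_yf(a,\zeta)=f(ya,\zeta),\qquad \iota f(a,\zeta)=f(a^{-1},\zeta).$$

The Fourier convolutions attached to the three weights of $\mathrm{Sym}^2$ are
$$\mathscr F_jf(a,\zeta)=\int f(xa,x^j\zeta)\,\psi(x)|x|^{1/2}d^\times x,\qquad j=-1,0,1.$$
They are taken in the sense of distributions. That is, on almost every orbit, $y\mapsto|y|^{-1/2}\mathscr F_jf(y^{-1}a,y^{-j}\zeta)$ is the Fourier transform of $x\mapsto|x|^{-1/2}f(xa,x^j\zeta)$, and both functions are required to lie in $L^1+L^\infty$. The Hankel transform is
$$\mathcal H=\mathscr F_1\circ M\circ\mathscr F_{-1},\qquad M=\lambda_\zeta^{-1}\,\delta_{1-4\zeta^{-2}}\circ\eta_\zeta\circ\mathscr F_0\circ\eta_\zeta,\tag{4.2}$$
where $\eta_\zeta$ denotes multiplication by $\eta_\zeta(a)$.

**4.0.1. Theorem** ([Sak22b, Theorem 9.0.1]). *There is an $F^\times$-stable space $\mathcal D^-\supset\mathcal D$ with the following properties.*

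1. *For $f\in\mathcal D^-$, the integral $\tilde f(\chi)$ converges for $\Re\chi>-\frac12$ and continues meromorphically. Whenever $\chi$ is not a pole, the map $f\mapsto\tilde f(\chi)$ has image $\mathcal K_\chi$.*
2. *$\mathcal H$ is an $F^\times$-equivariant isomorphism $\mathcal D^-\to\iota\mathcal D^-$.*
3. *Whenever neither $\chi$ nor $\chi^{-1}$ is a pole, $\mathcal H$ descends to an isomorphism $\mathcal K_\chi\to\mathcal K_{\chi^{-1}}$.*
4. *For unramified data, $\mathcal D^-$ contains the basic vector $f_L$ of $L(\mathrm{Sym}^2,\frac12)$ and its Hecke translates. With $f_{L^\vee}=\iota f_L$, we have $\mathcal H(h\cdot f_L)=h\cdot f_{L^\vee}$ for every $h$ in the unramified Hecke algebra of $G$.*
5. *For generic irreducible $\pi=\chi\boxtimes\sigma$, the relative characters satisfy $\mathcal H^*J_\pi=\gamma(\pi,\mathrm{Sym}^2,\frac12,\psi)J_\pi$, as functionals on $\mathcal D^-$ that are meromorphic in $\chi$.*

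Basic vectors and relative characters are recalled in §§4.4 and 4.5. Two conventions deserve mention. In [Sak22b] the factor $\lambda_\zeta^{-1}$ is printed at the far left, but the computation there inserts it where (4.2) does. The sign of the exponent in $\tilde f$ is the one that gives convergence in a right half-plane.

Throughout the proof, fix $\beta\in C_c^\infty(F)$ equal to $1$ near $0$, regarded as a function of $\zeta$.

### 4.1. Unfolding

Put $A_\Phi(a,\zeta)=|a|^{1/2}K_\Phi(a\zeta,\zeta^{-1})$. By (3.1) and Lemma 3.2.1(1),
$$A_\phi(a,\cdot)=|a|^{-1/2}k_{\phi^{m_a}},\qquad A_\Phi(a,\zeta)=\int_FA_{\Phi_{[x]}}(a/x^2,\zeta)\,dx.\tag{4.3}$$
For $\Re\chi>-\frac12$ the Mellin transform converges absolutely, by Lemma 3.2.1(4), and
$$\tilde A_\Phi(\chi)(\zeta)=\chi^{-1}(\zeta)|\zeta|^{-1/2}\int Z_\Phi(\chi,t)\psi(-t/\zeta)\,dt.\tag{4.4}$$
The second formula of (4.3) gives
$$\tilde A_\Phi(\chi)=\tilde A_\phi(\chi),\qquad\text{where }\phi=\int_F\Phi_{[x]}\,\chi(x)^2dx.\tag{4.5}$$

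**4.1.1. Proposition.** *For every $\phi\in\mathcal S(\mathrm{SL}_2)$ there are $\phi'\in\mathcal S(F\times\mathrm{SL}_2)$ and $C\in\mathcal S(F\times F)$ such that*
$$\beta A_\phi=|a|^{1/2}k_{\phi'(a,\cdot)}(\zeta),\qquad(1-\beta)A_\phi=|a|^{1/2}C(a\zeta,\zeta^{-1}).\tag{4.6}$$
*Conversely, if $\phi'\in\mathcal S(F^\times\times\mathrm{SL}_2)$ and $C\in\mathcal S(F^\times\times F)$, then each right-hand side in (4.6) has the form $A_\phi$. All these choices can be made continuous and linear.*

*Proof.* Let $\Xi$ correspond to $\phi$. Take $C(c,u)=(1-\beta(1/u))K_\phi(c,u)$. The first factor has compact support, so $C$ is Schwartz by (3.2). Take for $\phi'(a,\cdot)$ the function corresponding to
$$(a',c,y)\mapsto\rho(a')\beta(c)\,\Xi(a,ac,y),$$
where $\rho\in\mathcal S(F)$ and $\rho(1)=1$. This is Schwartz in all four variables. Evaluating (3.2) at $(c,u)=(\zeta,\zeta^{-1})$ gives the first identity.

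Conversely, given $C$, choose $\rho\in\mathcal S(F)$ of integral $1$ and put
$$\phi(n_xw_cn_y)=\rho(x)\int C(c,u)\psi(cu(x+y))du.$$
This is Schwartz on the open Bruhat cell, and $K_\phi=C$ by (3.1).

Given $\phi'$, put $\varphi(a,g)=|a|\phi'(a,m_agm_a^{-1})$. Extended by zero, this is Schwartz on $F\times\mathrm{SL}_2$. Define
$$\phi(g)=\int\Big(\int\varphi(a,n_yg)\psi(-ay)da\Big)dy.$$
It is Schwartz because $(y,g)\mapsto(y,n_yg)$ is an automorphism. Fourier inversion gives
$$\int\phi(n_xg)\psi(-ax)dx=\int\varphi(a,n_xg)\psi(-ax)dx.$$
By (3.1) and (4.3), $A_\phi(a,\cdot)=A_{\varphi(a,\cdot)}(a,\cdot)=|a|^{1/2}k_{\phi'(a,\cdot)}$. ∎

### 4.2. Hankel transform

**4.2.1. Proposition.** *For every $\Phi\in\mathcal S(\bar X)$, the transform $B_\Phi=\mathcal HA_\Phi$ is defined, and*
$$B_\Phi(a,\zeta)=\frac{|a|^{1/2}}{|\zeta|}\int\Theta_\Phi(a/\zeta,t)\psi(t/\zeta)dt=\frac{|a|^{1/2}}{|\zeta|}\int_{\bar X}\hat\Phi(v,g)\,\psi\Big(\frac{aQ_g(v)+\operatorname{tr}g}\zeta\Big)dv\,dg.\tag{4.7}$$
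*For $|\Re\chi|<\frac12$, its Mellin transform converges absolutely and satisfies*
$$\tilde B_\Phi(\chi)=\gamma(\chi)^{-1}\tilde A_{\Phi^*}(\chi^{-1}).\tag{4.8}$$
*For such $\chi$, the function $\tilde A_\Phi(\chi)$ determines $\tilde B_\Phi(\chi)$.*

*Proof.* By Fourier inversion,
$$\mathscr F_{-1}A_\Phi(a,t)=|a|^{1/2}\int K_\Phi(at,x/t)\psi(x)dx=|a|^{1/2}|t|\,P_\Phi(at,t).$$
The operator $\eta_t\mathscr F_0\eta_t$ takes this to
$$|a|^{-1/2}\int P_\Phi(c,t)\,\eta_t\Big(\frac c{at}\Big)\psi\Big(\frac c{at}\Big)dc.$$
With $r=a/t$, translation by $1-4t^{-2}$ replaces $at$ by $rD$, and $|a|^{-1/2}$ by $|a|^{1/2}|r|^{-1}|D|^{-1/2}$. Thus (3.3) says that
$$M\mathscr F_{-1}A_\Phi(a,t)=|a|^{1/2}\Theta_\Phi(a/t,t).$$
Applying $\mathscr F_1$ gives (4.7).

The bound in Proposition 3.3.1 allows us to use Fubini's theorem:
$$\tilde B_\Phi(\chi)(\zeta)=\chi(\zeta)|\zeta|^{-1/2}\int z(\Theta_\Phi(\cdot,t),\chi)\,\psi(t/\zeta)dt.$$
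In view of (4.4), the two equalities of (3.4) give the two remaining assertions. ∎

Call $\Phi$ *flat* if, for each $\zeta$ and each $n$, we have $B_\Phi(a,\zeta)=O(|a|^n)$ as $a\to0$. Define
$$\mathcal D^-=\{A_\Phi+\iota B_\Psi:\ \Phi,\Psi\text{ flat}\}.$$
This space is stable under translations, by Lemma 3.2.1(3) and because $\mathcal H$ commutes with them.

A function $\Phi$ that vanishes near $v=0$ is flat. Indeed, the last integral in (4.7) is smooth in $a\in F$. Its Taylor coefficients at $0$ are integrals of moments of $\hat\Phi(\cdot,g)$, and all these moments vanish. Hence $\mathcal D^-$ contains every $A_\phi$ and every $\iota B_\phi$. It contains $\mathcal D$ by Proposition 4.1.1.

*Proof of Theorem 4.0.1(2).* Fourier inversion gives
$$\mathscr F_j\,\iota\,\mathscr F_{-j}f(a,\zeta)=f(-a^{-1},(-1)^j\zeta)$$
whenever $\mathscr F_{-j}f$ is defined. Since $\lambda_\zeta^2=\eta_\zeta(-1)$, the case $j=0$ gives $M\iota M=\iota\delta_{-1}$. The three factors of $\mathcal H$ commute with sign changes of $a$ and of $\zeta$. Cancelling them in pairs, we get $\mathcal H\iota\mathcal H=\iota\delta_{-1}$ on the domain of $\mathcal H$. In particular $\mathcal H$ is injective, and
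$$\mathcal H(A_\Phi+\iota B_\Psi)=\iota(\delta_{-1}A_\Psi+\iota B_\Phi).\tag{4.9}$$
The right-hand side ranges over $\iota\mathcal D^-$. ∎

**4.2.2. Remark.** Each $A_\Phi$ decays rapidly as $a\to\infty$. So $\mathcal D^-$ contains every space of functions $A_\Phi$ that $\mathcal H$ carries into its image under $\iota$. In particular it contains the space constructed in [Sak22b], and the identities proved here apply to that space too. I neither need nor claim that the two spaces are equal.

### 4.3. Descent to equivariant integrals

The Mellin transforms of the two functions in (4.6) are
$$k_{z(\phi',\chi)}(\zeta)\qquad\text{and}\qquad\chi^{-1}(\zeta)|\zeta|^{-1/2}z(C,\chi)(\zeta^{-1}).\tag{4.10}$$
The integral in (4.5) is also a Tate integral. Hence $\tilde A_\Phi(\chi)$ continues meromorphically, continuously in $\Phi$, and so does $\tilde B_\Phi(\chi)$ by (4.8).

For $f=A_\Phi+\iota B_\Psi\in\mathcal D^-$, put $\Phi_\chi=\Phi+\gamma(\chi^{-1})^{-1}\Psi^*$. Then (4.8), (4.9) and (2.1) give
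$$\tilde f(\chi)=\tilde A_{\Phi_\chi}(\chi),\qquad\widetilde{\mathcal Hf}(\chi)=\tilde B_{\Phi_\chi}(\chi).\tag{4.11}$$
The integral $\tilde f(\chi)$ converges for $|\Re\chi|<\frac12$, and flatness of $\Psi$ extends this to $\Re\chi>-\frac12$.

A *pole* in Theorem 4.0.1 is a character at which $\tilde f(\chi)(\zeta)$ is singular for some $f\in\mathcal D^-$ and some $\zeta$. By the above, the poles are among those of $L(\chi,\frac12)L(\chi^2,1)$.

**4.3.1. Lemma.** *Let $f\in\mathcal D^-$, and suppose that $\chi_0$ is not a pole. Then $\tilde f(\chi_0)\in\mathcal K_{\chi_0}$. There is a meromorphic family $\phi_\chi\in\mathcal S(\mathrm{SL}_2)$, regular at $\chi_0$, such that $\tilde f(\chi)=\tilde A_{\phi_\chi}(\chi)$. If $\tilde f(\chi_0)=0$, we can arrange that $\phi_{\chi_0}=0$.*

*Proof.* By (4.11), (4.5) and (4.10), there are meromorphic families of Schwartz functions $\phi'_\chi$ and $C_\chi$ with
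$$\beta\tilde f(\chi)=k_{\phi'_\chi},\qquad(1-\beta)\tilde f(\chi)=\chi^{-1}(\zeta)|\zeta|^{-1/2}C_\chi(\zeta^{-1}).$$
The polar coefficients of $C_\chi$ at $\chi_0$ vanish on $F^\times$, hence on $F$. Those of $\phi'_\chi$ have zero orbital integrals, so we may discard them. Both families are then regular at $\chi_0$, which proves the first claim. If $\tilde f(\chi_0)=0$, the same reasoning applies to the constant terms.

Choose $\rho\in C_c^\infty(F^\times)$ with $z(\rho,\chi_0)\neq0$. Apply the converse part of Proposition 4.1.1 to $z(\rho,\chi)^{-1}\rho\otimes\phi'_\chi$ and to $z(\rho,\chi)^{-1}\rho\otimes C_\chi$, and let $\phi_\chi$ be the sum of the results. By (4.10), it has the required properties. ∎

*Proof of Theorem 4.0.1(1) and (3).* The construction in the last paragraph, applied to the two terms of (4.1), shows that every element of $\mathcal K_{\chi_0}$ is some $\tilde A_\phi(\chi_0)$. This completes (1).

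Now suppose that neither $\chi_0$ nor $\chi_0^{-1}$ is a pole, and that $\tilde f(\chi_0)=0$. Take $\phi_\chi$ as in the lemma, vanishing at $\chi_0$. By (4.11) and the last assertion of Proposition 4.2.1,
$$\widetilde{\mathcal Hf}(\chi)=\tilde B_{\phi_\chi}(\chi)$$
for $|\Re\chi|<\frac12$, hence along the whole line. For each $\zeta$, the continuous functionals $\phi\mapsto\tilde B_\phi(\chi)(\zeta)$ form a meromorphic family. It is regular at $\chi_0$, because $\iota B_\phi\in\mathcal D^-$. Therefore $\widetilde{\mathcal Hf}(\chi_0)=0$, and $\mathcal H$ descends.

Exchanging $\chi_0$ and $\chi_0^{-1}$ shows that the inverse $\delta_{-1}\iota\mathcal H\iota$ descends too. ∎

### 4.4. Basic vector

Let $F$ be non-Archimedean, with integers $\mathfrak o$, uniformizer $\varpi$ and residue field of order $q$, and let $\psi$ have conductor $\mathfrak o$. Identify Hecke measures on $\mathrm{SL}_2$ with their densities. Let $s_n$ be the one with Satake transform $\operatorname{tr}\mathrm{Sym}^n(\mathrm{Ad})$, and put $s_n=0$ for $n<0$.

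By definition, for $h$ in the unramified Hecke algebra of $\mathrm{SL}_2$,
$$(h\cdot f_L)(a,\zeta)=(1-q^{-1})^{-1}q^{-n/2}\,k_{h*s_n}(\zeta)\qquad(|a|=q^{-n}).$$
The Hecke algebra of $\mathbb G_m$ acts by translations, which commute with $\mathcal H$. So it is enough to treat these $h$.

Put $S=q^{-1/2}\delta_{\varpi^{-1}}$. The operator $1-S$ multiplies unramified Mellin transforms by $L(\chi,\frac12)^{-1}$.

**4.4.1. Lemma.** $A_h=(1-q^{-1})(1+S)(h\cdot f_L)$.

*Proof.* Let $T_n$ be the classical Hecke operator of determinant $\varpi^n$ on $\mathrm{PGL}_2$. Its Satake transform is $q^{n/2}\operatorname{tr}\mathrm{Sym}^n$, and its coset representatives are $\left(\begin{smallmatrix}\varpi^i&x\\0&\varpi^{n-i}\end{smallmatrix}\right)$ with $0\le i\le n$ and $x\in\mathfrak o/\varpi^i$.

Let $v$ be a spherical vector and $\ell$ a $\psi^{\pm1}$-Whittaker functional on any smooth representation. Then $\ell(m_av)=0$ for $|a|>1$, and
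$$\ell(T_nv)=q^n\ell(m_{\varpi^n}v).$$
Indeed, the terms with $2i<n$ vanish individually, and those with $n/2\le i<n$ cancel in the sum over $x$.

Identify the Hecke algebra of $\mathrm{SL}_2$ with the part of that of $\mathrm{PGL}_2$ supported on determinants of even valuation. The functional $\phi\mapsto k_\phi(\zeta)$ is a Whittaker functional for both left and right translations. Applying the relation on both sides, we get from (4.3)
$$A_h(a,\cdot)=q^{-3n/2}\,k_{T_n*h*T_n}\qquad(|a|=q^{-n},\ n\ge0),$$
and $A_h(a,\cdot)=0$ for $|a|>1$.

Finally, $q^{-n}T_n*T_n=s_n+s_{n-1}$. This is because $\mathrm{Sym}^n\otimes\mathrm{Sym}^n=\bigoplus_{i=0}^n\mathrm{Sym}^{2i}$, while $\mathrm{Sym}^n(\mathrm{Ad})$ is the sum of the terms with $i\equiv n\pmod2$. ∎

*Proof of Theorem 4.0.1(4).* Let $\Phi=1_{\mathfrak o^2}\otimes h$. Then $\Phi^*=\Phi$, and $\Phi_{[x]}$ is a positive multiple of $1_{\mathfrak o}(x)h$. By (4.3), $A_\Phi$ is a positive multiple of $\sum_{i\ge0}S^{2i}A_h$. The lemma gives
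$$h\cdot f_L=\kappa(1-S)A_\Phi$$
for a constant $\kappa>0$.

For unitary unramified $\chi$ we have $\gamma(\chi)=L(\chi^{-1},\frac12)/L(\chi,\frac12)$. So (4.8) yields
$$\widetilde{\mathcal H(h\cdot f_L)}(\chi)=\kappa\,L(\chi^{-1},\tfrac12)^{-1}\tilde A_\Phi(\chi^{-1})=\widetilde{h\cdot f_L}(\chi^{-1}).$$
Both functions are $\mathfrak o^\times$-invariant, so Mellin inversion gives $\mathcal H(h\cdot f_L)=\iota(h\cdot f_L)=h\cdot f_{L^\vee}$.

By Lemma 3.2.1(3), $h\cdot f_L=A_{\Phi'}$ for some $\Phi'$. We have just shown that $B_{\Phi'}$ vanishes for $|a|<1$. Hence $\Phi'$ is flat and $h\cdot f_L\in\mathcal D^-$. ∎

### 4.5. Relative characters

Let $\sigma$ be an irreducible $\psi^{-1}$-generic representation of $\mathrm{SL}_2$, contained in an irreducible representation $\tau$ of $\mathrm{GL}_2$ with central character $\omega$. In the Archimedean case, take smooth Fréchet models of moderate growth. Let $\ell$ and $\tilde\ell$ be Whittaker functionals on $\tau$ and $\tilde\tau$, for $\psi^{-1}$ and $\psi$ respectively. The map $\phi\mapsto\tau(\phi)$ is continuous from $\mathcal S(\mathrm{SL}_2)$ to $\tau\hat\otimes\tilde\tau$, and the Bessel distribution of $\sigma$ is
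$$J(\phi)=(\ell\otimes\tilde\ell)(\tau(\phi)).$$

Two standard facts turn this into a functional on half-densities; see [Sak22a], and [Bar97, Bar01, AG13, CQ20] for the underlying theory.

- $J(\phi)$ depends only on $k_\phi$. We write it as $J_\sigma(k_\phi)$.
- On $\mathcal S(F^\times)$, $J_\sigma$ is integration against $j_\sigma(\zeta)d^\times\zeta$, where the Bessel function $j_\sigma$ is smooth and of polynomial growth at infinity.

For $\Re\chi\gg0$, the functional therefore extends to $\mathcal K_\chi$ by
$$J_\sigma(k)=J_\sigma(\beta k)+\int(1-\beta)k\,j_\sigma\,d^\times\zeta.$$
The relative character of $\pi=\chi\boxtimes\sigma$ is $J_\pi(f)=J_\sigma(\tilde f(\chi))$. It is initially defined for $\Re\chi\gg0$ on $\mathcal D^-$, and for $\Re\chi\ll0$ on $\iota\mathcal D^-$.

Next, recall the definition of the gamma factor. Put
$$I(\Phi,\chi)=\int_{N\backslash\mathrm{GL}_2}J\big(\Phi(em,\cdot)^m\big)\,\chi(\det m)|\det m|^{1/2}dm.$$
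The number $J(\phi^m)$ is the value at $(m,m)$ of the Whittaker function of $\tau(\phi)$. So for $\Phi=\varphi\otimes\phi$ this is the local Rankin–Selberg integral. It converges absolutely for $\Re\chi\gg0$, continues meromorphically, and satisfies
$$I(\hat\Phi,\chi^{-1})=\omega(-1)\,\gamma(\tfrac12,\tau\chi\times\tilde\tau,\psi)\,I(\Phi,\chi).$$
See [Jac72] and [JPSS83, Theorem 2.7]. For the Archimedean case, including the continuity that extends these statements to completed tensor products, see [Jac09, §2].

By definition, $\gamma(\pi,\mathrm{Sym}^2,\frac12,\psi)=\gamma(\frac12,\tau\chi\times\tilde\tau,\psi)/\gamma(\chi)$. Replacing $g$ by $-g$ multiplies $J$ by $\omega(-1)$, so the functional equation becomes
$$\gamma(\chi)^{-1}I(\Phi^*,\chi^{-1})=\gamma(\pi,\mathrm{Sym}^2,\tfrac12,\psi)\,I(\Phi,\chi).\tag{4.12}$$

*Proof of Theorem 4.0.1(5).* For $\Re\chi\gg0$, the functional $J_\sigma$ commutes with the Mellin transform of each function in (4.6). For the first, this follows from the continuity of $J$. For the second it is Fubini's theorem, since
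$$\iint|C(c,u)|\,|cu|^{\Re\chi+1/2}\,|j_\sigma(1/u)|\,d^\times c\,d^\times u<\infty.$$
With (4.3), we obtain
$$J_\sigma(\tilde A_\phi(\chi))=\int J(\phi^{m_a})\,\chi(a)|a|^{-1/2}d^\times a.\tag{4.13}$$
Insert (4.5), and use the coordinates $m=xm_ak$, in which $dm=|a|^{-1}d^\times a\,d^\times x\,dk$. The result is
$$J_\sigma(\tilde A_\Phi(\chi))=I(\Phi,\chi).$$

For $f\in\mathcal D^-$, formulas (4.11) and (4.8) now give, in the respective half-planes,
$$J_\pi(f)=I(\Phi_\chi,\chi),\qquad J_\pi(\mathcal Hf)=\gamma(\chi)^{-1}I(\Phi_\chi^*,\chi^{-1}).$$
Both continue meromorphically, and (4.12) is the required identity. This completes the proof of Theorem 4.0.1. ∎

## 5. Transfer to the stable trace formula and to tori

### 5.1. Statement of the results

The measure attached to $f\in\mathcal D^-$ is $f\,|a|^{1/2}d^\times a\,d\zeta$. Let $\eta$ be a quadratic or trivial character, and put $\chi_\eta=\eta|\cdot|^{1/2}$, which is not a pole. Integrating the measure against $\eta(a)$ gives $\tilde f(\chi_\eta)d\zeta$. Accordingly, the relative character of $\eta\boxtimes\sigma$ on measures is $J_{\chi_\eta\boxtimes\sigma}$ in our notation.

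For $k\in\mathcal K_{\chi_\eta}$, define the following Fourier transform in the sense of distributions:
$$\mathcal T_\eta k(t)=\int k(u^{-1})\,\eta(u)|u|^{-1}\psi(tu)\,du.$$

For tempered $\tau$, the integral $\int\ell(\tau(m_a)v)\,\tilde\ell(\tilde\tau(m_a)\tilde v)\,d^\times a$ is a non-zero invariant pairing, that of the Kirillov models. Normalize $\ell\otimes\tilde\ell$ so that it equals $\langle v,\tilde v\rangle$. By Fourier inversion on $N$, this is the Plancherel normalization of relative characters used in [Sak22a]. Write $\zeta_F(s)=L(1,s)$ for the local zeta function.

**5.1.1. Theorem** ([Sak22b, §§9.3–9.4]). *The map $k\,d\zeta\mapsto(\mathcal T_1k)\,dt$ is an isomorphism from $\mathcal S^-_{L(\mathrm{Ad},1)}=\mathcal K_{\chi_1}d\zeta$ onto the space of stable test measures $\operatorname{tr}_!(\phi\,dg)$. For unramified data, it takes $h\cdot f_{L(\mathrm{Ad},1)}=\sum_nq^{-n}k_{h*s_n}\,d\zeta$ to $\zeta_F(2)\operatorname{tr}_!h$.*

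Let $T\subset\mathrm{SL}_2$ be the torus attached to $\eta$. Give it the Haar measure $d\xi$ that is locally $|t^2-4|^{-1/2}dt$ in the trace coordinate. Put
$$\mathcal T_Tf=\lambda(\eta,\psi)\,\mathcal T_\eta\big(\tilde f(\chi_\eta)\big)(\operatorname{tr}\xi)\,d\xi.$$
The substitution $x=tu$ turns this into the formula for the transfer given in [Sak22b, §10.1].

**5.1.2. Theorem** ([Sak22b, Theorem 10.1.1]).

1. *On measures, $\mathcal T_T$ is $(\mathbb G_m,\eta)$-equivariant.*
2. *Its image is the space of inversion-invariant Schwartz measures on $T$.*
3. *It pulls back a unitary character $\theta$ of $T$ to the relative character of the packet attached to $\theta$.*
4. *For unramified data and $h$ in the Hecke algebra of $G$, it takes $h\cdot f_L$ to $\frac{\zeta_F(1)\zeta_F(2)}{L(\eta,1)}\bar r^*h$, where $\bar r:{}^LT\to{}^LG$ is the standard embedding.*

### 5.2. Twisted push-forwards

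By §4.3, $\mathcal K_{\chi_\eta}$ consists exactly of the functions $\tilde A_\phi(\chi_\eta)$. Fourier inversion in (4.4) gives
$$\mathcal T_\eta\big(\tilde A_\phi(\chi_\eta)\big)\,dt=Z_\phi(\chi_\eta,t)\,dt=\operatorname{tr}_!\big(\eta(c(g))\,\phi(g)\,dg\big).\tag{5.1}$$
For unramified data, Lemma 4.4.1 gives
$$\tilde A_h(\chi_\eta)=(1-q^{-1})(1+\eta(\varpi)q^{-1})\,\widetilde{h\cdot f_L}(\chi_\eta)=\frac{L(\eta,1)}{\zeta_F(1)\zeta_F(2)}\,\widetilde{h\cdot f_L}(\chi_\eta).\tag{5.2}$$

*Proof of Theorem 5.1.1.* The Fourier transform is injective. Now take $\eta=1$ in (5.1) and (5.2). ∎

### 5.3. Transfer to tori

On the traces of elements of $T$, the right-hand side of (5.1) is a $\kappa$-orbital integral. Endoscopy for $\mathrm{SL}_2$ ([LL79, §2] and [Lan80, Lemma 7.19], normalized as in [Sak22b, §10.4]) gives the following properties of $\phi^T=\lambda(\eta,\psi)Z_\phi(\chi_\eta,\operatorname{tr}\xi)\,d\xi$.

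- The map $\phi\mapsto\phi^T$ has as its image the inversion-invariant Schwartz measures on $T$.
- For unramified data, $h^T=\bar r^*h$.
- Let $\tau$ be a tempered representation of $\mathrm{GL}_2$ whose restriction is the packet of $\theta$. If $\eta=1$, then $\int\theta\,\phi^T=\operatorname{tr}\tau(\phi)$. If $\eta\neq1$, then $\tau$ splits on the kernel of $\eta\circ\det$ as $\pi_+\oplus\pi_-$, with $\ell$ vanishing on $\pi_-$, and $\int\theta\,\phi^T=\operatorname{tr}\pi_+(\phi)-\operatorname{tr}\pi_-(\phi)$.

*Proof of Theorem 5.1.2.* Part (1) holds by definition. Parts (2) and (4) follow from (5.1), (5.2) and the first two properties above, since the Hecke algebra of $\mathbb G_m$ acts through $\eta$.

For (3), take $\phi_\chi$ as in Lemma 4.3.1 with $\chi_0=\chi_\eta$, and put $\phi=\phi_{\chi_\eta}$. Then $\mathcal T_Tf=\phi^T$. Tempered Whittaker functions at $m_a$ are $O(|a|^{1/2-\epsilon})$ near $a=0$ and decay rapidly at infinity, continuously in the vector. So the integral in (4.13) converges and is holomorphic for $\Re\chi>-\frac12$, and analytic continuation gives
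$$J_{\chi_\eta\boxtimes\sigma}(f)=\int J(\phi^{m_a})\,\eta(a)\,d^\times a.$$

If $\eta=1$, this is the Kirillov pairing applied to $\tau(\phi)$, which is $\operatorname{tr}\tau(\phi)$. If $\eta\ne1$, then $\tau(m_a)$ exchanges $\pi_+$ and $\pi_-$ when $\eta(a)=-1$. Hence $\eta(a)\ell(\tau(m_a)v)=\pm\ell(\tau(m_a)v)$ for $v\in\pi_\pm$, and the integral is $\operatorname{tr}\pi_+(\phi)-\operatorname{tr}\pi_-(\phi)$. In both cases it equals $\int\theta\,\mathcal T_Tf$. ∎
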